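# The p-adic twistor stack is a universal decompletion of the Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth partially proper rigid space $X$ over $\mathbb Q_p$, Anschütz, Le Bras, Rodríguez Camargo and Scholze identify perfect complexes on the twistor stack $X^{\mathrm{Div}^1}$ with perfect complexes on the relative Fargues–Fontaine curve. We extend this equivalence to arbitrary base change and to all locally pseudocompact solid sheaves, and we determine the essential image of the whole derived category. We show that smoothness is necessary. We also answer two of their questions: every classically decompleted $p$-adic Lie tower presents $X^{\mathrm{Div}^1}$, and decompletion fails for general group actions.

## 1. Introduction

### 1.1. Known results

Write $\mathrm{FF}_X$ for the relative Fargues–Fontaine curve of $X^\diamond$, viewed as a Gelfand stack. The paper [ALRS] constructs a morphism
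$$\alpha_X\colon \mathrm{FF}_X\longrightarrow X^{\mathrm{Div}^1}.$$
Its main theorem [ALRS, Theorem 1.15; Theorems 6.1.1, 6.2.1, 6.3.1] concerns smooth partially proper $X/\mathbb Q_p$. It says that $\alpha_X$ is prim, that $\alpha_X^*$ is fully faithful, and that $\alpha_X^*$ is an equivalence on perfect complexes. The equivalence is also proved after Berkovich-étale base change, on the Hodge–Tate divisor $X^{\mathrm{HT}}$, and in a relative form. The underlying decompletion theorem allows constant ind-Banach coefficients, and nuclear Gelfand coefficients are left as an expectation [ALRS, Corollary 5.6.12, Remark 5.6.13].

There are several related results. Bhatt and Zhang independently proved a version on the Hodge–Tate locus (see [Bh]). Kedlaya and Liu [KL] treat pseudocoherent $(\varphi,\Gamma)$-modules for decompleting towers. Over a $p$-adic field, Porat [Po] decompletes vector bundles, and Mikami [Mi] does so with algebraic-affinoid coefficients. Rodríguez Camargo [RC] decompletes Banach sheaves that are assumed to be relatively locally analytic.

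Two questions are left open in [ALRS].

* **Remark 1.22.** Let $\widetilde X\to X$ be a perfectoid torsor under a $p$-adic Lie group $G$, with $\mathrm{FF}_{\widetilde X}$ locally classically decompleted. Is $X^{\mathrm{Div}^1}=\mathrm{FF}_{\widetilde X}^{\mathrm{la}}/G^{\mathrm{la}}$? The Hodge–Tate analogue is known under a hypothesis on the Sen operator [ALRS, §6.4]; see also [QY].
* **Remark 5.1.4.** Do perfect complexes decomplete, by derived locally analytic vectors, for every continuous action of a $p$-adic Lie group on a Berkovich space?

### 1.2. New results

Let $Q=\prod_{\mathbb N}\mathbb Z_p$, and for a Gelfand ring $A$ put $Q_A=Q\otimes A$. The compact objects of $D(A)$ form the thick subcategory generated by $Q_A$, so they may have infinite rank.

Call $M\in D(A)$ *pseudocompact* if for every $n$ there is a map $K\to M$ with $K$ compact and $n$-connective cofibre. Call $M$ *pseudocoherent* if $K$ can always be taken perfect. A sheaf on a Gelfand stack has one of these properties *locally* if its pullback to every affinoid has it.

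**Theorem A.** *Let $X$ be a smooth partially proper rigid space over $\mathbb Q_p$. Let $S\to X^{\mathrm{Div}^1}$ be any morphism of Gelfand stacks, and let $\alpha_S\colon S'\to S$ be the base change of $\alpha_X$.*

1. *The map $\alpha_S$ is an epimorphism. The fully faithful functor $\alpha_S^*\colon D(S)\to D(S')$ restricts to equivalences on locally pseudocompact objects, on locally compact objects, on locally pseudocoherent objects, and on perfect complexes.*
2. *For any rigid smooth morphism $Y\to Z$ of Berkovich spaces, the same holds for every base change of*
$$\alpha_{Y/Z}\colon \mathrm{FF}_Y\to Y^{\mathrm{Div}^1}\times_{Z^{\mathrm{Div}^1}}\mathrm{FF}_Z .$$
3. *Let $S=X^{\mathrm{Div}^1}$ or $X^{\mathrm{HT}}$. An object of $D(S')$ lies in the essential image of $\alpha_S^*$ if and only if, on some open cover of $S'$, it lies in the subcategory generated under colimits and shifts by the locally compact objects.*

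No analyticity assumption is made on the sheaves. Taking $S=X^{\mathrm{Div}^1}\times T$ gives
$$\mathrm{Perf}(X^{\mathrm{Div}^1}\times T)\simeq\mathrm{Perf}(\mathrm{FF}_X\times T)$$
for every Gelfand stack $T$. Thus the two moduli stacks of perfect complexes are isomorphic. For the twistor stack this confirms the expectation above, without nuclearity.

Call a morphism $f$ of Gelfand stacks *acyclic* if $f^\diamond$ is an isomorphism and pullback along every base change of $f$ is fully faithful. Recall from [ALRS, Definition 5.4.2] that a Berkovich space with a $G$-action is *locally classically decompleted* if it is covered by affinoids $\mathrm{GSpec}(R)$ for which $R^{\mathrm{la}}$ is connective and has the same uniform completion as $R$.

**Theorem B.** *Let $X$ be as in Theorem A, and let $U\subset\mathrm{FF}_X^\diamond$ be open.*

1. *For every acyclic $f\colon \mathrm{FF}_X|_U\to Z$ there is a unique $v\colon Z\to X^{\mathrm{Div}^1}|_U$ with $vf\simeq\alpha_X$.*
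2. *Suppose $\mathrm{FF}_X|_U\simeq Y/G^{\mathrm{cont}}$, where $G$ is a $p$-adic Lie group and $Y$ is a locally classically decompleted Berkovich space. Then canonically*
$$X^{\mathrm{Div}^1}|_U\simeq Y^{\mathrm{la}}/G^{\mathrm{la}} .$$

Part (1) recovers $X^{\mathrm{Div}^1}$ from $\mathrm{FF}_X$ by a universal property. Part (2) answers the first question affirmatively. It also shows that Theorem A(1) applies to $Y/G^{\mathrm{cont}}\to Y^{\mathrm{la}}/G^{\mathrm{la}}$. So for these actions, the strong decompletion hypothesis of [ALRS, Theorem 1.19(3)] can be weakened to classical decompletion.

**Theorem C.** *For a partially proper rigid space $X$ over $\mathbb Q_p$, the functor $\alpha_X^*$ is conservative if and only if $X$ is smooth.*

**Theorem D.** *There are a Banach algebra $R$ with uniform completion $\mathbb Q_p$, a continuous $\mathbb Z_p$-action on $R$, and an equivariant line bundle $M$, such that $R\otimes_{R^{\mathrm{la}}}M^{\mathrm{la}}\to M$ is not an isomorphism.*

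This answers the second question negatively. We do not decide whether classical decompletion suffices for actions other than those in Theorem B.

### 1.3. Method

Because Theorem A allows arbitrary base change, its conclusion is stable under composition. We can therefore decomplete one coordinate at a time, with group $\mathbb Z_p$. For that group, the action on a module lifts to a projective module with no cocycle condition to check. Boundedness of the coefficients places the lift in a noncommutative Banach algebra, where Sen's iteration applies. This argument does not use the decompletion theorem of [ALRS], so it also gives a new proof of their equivalence.

The iteration in Lemma 4.2 is that of Sen [Se] and Berger–Colmez [BC]. The estimates in §5 follow Cherbonnier–Colmez [CC]. The trace-class argument in §3 comes from [An, CS]. The description of classifying stacks in §7 is used in [ALRS, §5.8], and Theorem B(1) is analogous to Toën's affinization [To].

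## 2. Conventions and quoted facts

We follow the conventions of [ALRS]. Gelfand rings are separable and quasi-finite dimensional. All functors are derived, and tensor products are solid. We write $\mathcal O(Z)$ for derived global functions and $\mathbf BH$ for classifying stacks.

**(F1)** Gelfand stacks form an $\infty$-topos generated under colimits by affinoids, and $D(-)$ takes colimits to limits. A map is an epimorphism if and only if every $A$-point of the target lifts after a descendable map $A\to B$. Dualizable modules over Gelfand rings are perfect. Perfect and nuclear modules satisfy descent [ALRS, §2.1].

**(F2)** The solid module $Q$ is a compact, internally projective generator, and $Q\oplus Q\cong Q\otimes Q\cong Q$. Banach spaces are flat over $\mathbb Q_p$ [RR, Lemma 3.21]. Tensor products of connective $p$-complete modules are $p$-complete [Ma, Proposition 2.12.10].

**(F3)** Let $A_0^\circ$ be the $p$-completed symmetric algebra on $Q$, and put $A_0=A_0^\circ[1/p]$. As a module, $A_0^\circ$ is a completed direct sum of products of copies of $\mathbb Z_p$. Gelfand rings are bounded [ABLRS, Definition 2.1.1]. Hence every module map $Q\to A$ to a Gelfand ring factors through an algebra map $A_0\to A$.

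**(F4)** Let $G$ be a compact $p$-adic Lie group. The functors
$$D(\mathbf BG^{\mathrm{la}})\to D(\mathbf BG^{\mathrm{cont}})\to D(\mathbb Z_p[[G]][1/p])$$
are fully faithful and symmetric monoidal. The first has a colimit-preserving, $D(\mathbf BG^{\mathrm{la}})$-linear right adjoint $P\mapsto P^{\mathrm{la}}$, given by the $G$-cohomology of $P\otimes C^{\mathrm{la}}(G)$. The map $*\to\mathbf BG^{\mathrm{la}}$ is descendable [ALRS, Lemmas 5.2.5, 5.2.10, 5.2.12].

**(F5)** The functors $X\mapsto\mathrm{FF}_X$ and $X\mapsto X^{\mathrm{Div}^1}$ preserve fibre products, open covers and finite étale maps. The map $\alpha_X^\diamond$ is an isomorphism. If $Y\to Z$ is an open immersion or finite étale, then $\alpha_{Y/Z}$ is an isomorphism. The functor $\mathrm{FF}$ takes arc-covers to epimorphisms. See [ALRS, §3.2, §3.4, Remarks 4.1.2 and 4.2.2, Lemma 4.2.5, proof of Theorem 6.2.1].

**(F6)** Let $\mathcal X=(\varprojlim_{q\mapsto q^p}(1+\mathbb D^{<1}))\setminus\{1\}$ and $\widetilde{\mathbb G}_m=\varprojlim_{T\mapsto T^p}\mathbb G_m$. These limits are uncompleted, and a superscript $u$ denotes uniform completion. Then:

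* $\alpha_{\mathbb Q_p}$ is the map $\mathcal X^u/\mathbb Q_p^{\times,\mathrm{cont}}\to\mathcal X/\mathbb Q_p^{\times,\mathrm{la}}$, where $a$ acts by $q\mapsto q^a$.
* The base change of $\alpha_{\mathbb G_m/\mathbb Q_p}$ to $\mathcal X^u$ is
$$(\widetilde{\mathbb G}_m^u\times\mathcal X^u)/\mathbb Z_p^{\mathrm{cont}}\to(\widetilde{\mathbb G}_m\times\mathcal X^u)/\mathbb Z_p^{\mathrm{la}},$$
where a generator acts by $T^r\mapsto q^rT^r$.
* With $G_d=\mathbb Z_p^\times\ltimes\mathbb Z_p^d$ acting by these formulas, and $\varphi$ raising all coordinates to the $p$-th power,
$$(\mathbb G_m^d)^{\mathrm{Div}^1}=(\widetilde{\mathbb G}_m^d\times\mathcal X)/(\varphi^{\mathbb Z}\times G_d^{\mathrm{la}}).$$

See [ALRS, Proposition 4.8.1, Theorem 4.10.13, Remark 4.10.15, proofs of Theorems 6.1.1 and 6.2.1]. Normalizations of $q$ that differ by Frobenius give isomorphic diagrams.

## 3. Universal decompletions

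We use the standard properties of pseudocompact objects. They form a thick subcategory, are stable under base change, and are bounded below. Maps out of them commute with filtered colimits of $n$-truncated objects. A connective pseudocompact $A$-module receives a map from $Q_A$ that is surjective on $\pi_0$.

**Lemma 3.1.** *Each of the four finiteness conditions in Theorem A(1) can be checked after pullback along an epimorphism.*

*Proof.* By (F1), it suffices to consider a descendable map $A\to B$ and $M\in D(A)$. Descendability makes $A$ a retract of a finite partial totalization of the Čech nerve. So $A$ lies in the thick subcategory of $D(A)$ generated by connective $B$-modules. Put $M_B=M\otimes_AB$. The perfect case is part of (F1).

*Suppose $M_B$ is compact.* The modules $N$ for which $\mathrm{Hom}_A(M,N\otimes_A-)$ preserves colimits form a thick subcategory. It contains all $B$-modules, so it contains $A$. Hence $M$ is compact.

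*Suppose $M_B$ is pseudocompact.* The same thick subcategory argument shows that $M$ is bounded below, so we may assume it is connective. Write $M=\varinjlim M_i$, over the filtered category of compact connective modules mapping to $M$. Let $C_i$ be the cofibre of $M_i\to M$.

The modules $C_i\otimes_AB$ are pseudocompact and have colimit zero. Given $i$ and $n$, the transition map $C_i\otimes_AB\to C_j\otimes_AB$ therefore factors through $\tau_{>n}(C_j\otimes_AB)$ for some $j$. It follows that for every connective $B$-module $N$, all the ind-objects $\{\pi_n(C_i\otimes_AN)\}_i$ vanish.

The modules $N$ with this vanishing property form a thick subcategory, which must contain $A$. Starting from the index with $M_i=0$, we find $j$ such that $\pi_0M_j\to\pi_0M$ is surjective. Then $C_j$ is $1$-connective and satisfies the same hypothesis as $M$. Iterating shows that $M$ is pseudocompact.

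*Suppose $M_B$ is pseudocoherent.* Nuclearity descends, so it suffices to show that pseudocoherent is equivalent to pseudocompact and nuclear. A pseudocoherent module is nuclear, because perfect modules are nuclear and both $Q_A^\vee\otimes_A-$ and $\underline{\mathrm{Hom}}_A(Q_A,-)$ preserve connectivity.

Conversely, let $M$ be connective, pseudocompact and nuclear. Choose $e\colon Q_A\to M$ surjective on $\pi_0$. Then $e$ comes from a section of $Q_A^\vee\otimes_AM$, and this section lifts to $Q_A^\vee\otimes_AQ_A$. Thus $e=et$ for a trace-class endomorphism $t$ of $Q_A$.

The cofibre $K$ of $1-t$ is compact. It is also the cofibre of $1-t$ on the telescope of $t$, so it is nuclear. Hence $K$ is dualizable [CS, Proposition 9.3], and therefore perfect. The induced map $K\to M$ has $1$-connective cofibre, which is again pseudocompact and nuclear. Iterating finishes the proof. ∎

**Definition 3.2.** A morphism $f\colon Z'\to Z$ is a *universal decompletion* if every $S\to Z$ has the following property:

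> $(*)$ The base change $f_S\colon S'\to S$ is an epimorphism, $f_S^*$ is fully faithful, and its essential image contains every locally pseudocompact object.

By Lemma 3.1, $f_S^*$ is then an equivalence on each of the four subcategories in Theorem A(1).

**Lemma 3.3.** *Universal decompletions are stable under base change and composition. If $\{Z_i\to Z\}$ is jointly epimorphic and $(*)$ holds for every affinoid mapping to some $Z_i$, then $f$ is a universal decompletion.*

*Proof.* Stability under base change is immediate. For a composite, a locally pseudocompact object descends along the first map. Its descent is locally pseudocompact by Lemma 3.1, so it descends along the second.

If $S=\varinjlim S_j$, then $D(S)=\varprojlim D(S_j)$ and $D(S')=\varprojlim D(S_j')$. A limit of fully faithful functors is fully faithful, and an object lies in its image exactly when all of its components lie in the respective images. Epimorphisms are local on the target. So $(*)$ is stable under colimits in $S$. Using the Čech nerve of the cover, every $S\to Z$ is an iterated colimit of affinoids mapping to the $Z_i$. ∎

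## 4. The one-parameter theorem

Let $\Gamma=\gamma^{\mathbb Z_p}$, $\gamma_k=\gamma^{p^k}$ and $\Gamma_k=\gamma_k^{\mathbb Z_p}$. Write $C^{\mathrm{la}}=C^{\mathrm{la}}(\Gamma)=\varinjlim C_h$, where $C_h$ is the Banach algebra of functions that are analytic on the cosets of $\Gamma_h$. On $C_h$, the operator norm of $\gamma_k-1$ tends to $0$ as $k\to\infty$.

The map of solid rings $\mathbb Z_p[\gamma^{\pm1}]\to\mathbb Z_p[[\gamma-1]]$ is idempotent. So (F4) gives full symmetric monoidal subcategories, closed under colimits,
$$D(\mathbf B\Gamma^{\mathrm{la}})\subset D(\mathbf B\Gamma^{\mathrm{cont}})\subset D(\mathbf B\mathbb Z).\tag{4.1}$$
The last category consists of solid complexes with an automorphism $\gamma$. Moreover
$$P^{\mathrm{la}}=\mathrm{fib}(\gamma-1\colon P\otimes C^{\mathrm{la}}\to P\otimes C^{\mathrm{la}}).\tag{4.2}$$
By Shapiro's lemma, $P^{\mathrm{la}}$ is unchanged on passing to an open subgroup.

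**Lemma 4.1.** *Let $N^\circ$ be a static, $p$-complete, $p$-torsion-free solid module. Let $\theta$ be an automorphism with $\theta^{p^m}\equiv1\pmod p$ for some $m$. Then $N=N^\circ[1/p]$, with $\gamma$ acting by $\theta$, belongs to $D(\mathbf B\Gamma^{\mathrm{la}})$.*

*Proof.* The endomorphism $(\theta-1)^{p^m}$ is divisible by $p$. By Amice's theorem, $\binom xj$ has norm at most $p^{j/p^h}$ in $C_h$. Hence $\sum_j(\theta-1)^j\otimes\binom xj$ converges in $\mathrm{Hom}(N,N\otimes C_{m+1})$. By Vandermonde's identity it is a coaction, and its value at $x=1$ is $\theta$. ∎

A *Tate–Sen algebra* is a Banach algebra $R$ with a continuous isometric $\Gamma$-action and closed stable subalgebras $R_0\subset R_1\subset\cdots$. We require that $R$ and the uncompleted colimit $R_\infty=\varinjlim R_n$ be Gelfand rings, and that:

* **(T1)** For every $n$, the norm of $\gamma_k-1$ on $R_n$ tends to $0$ as $k\to\infty$.
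* **(T2)** There is $c\ge1$ such that, for each $k$ and all $n$ large in terms of $k$, the operator $\gamma_k-1$ on $R/R_n$ has an inverse of norm at most $c$.

In this section we round all norms up to powers of $p$. This changes only $c$. All Banach spaces then have orthonormal bases, and quotient norms are attained.

**Lemma 4.2.** *Let $E$ be a possibly noncommutative Banach algebra with an isometric $\Gamma$-action. Fix $k$ with $\|\gamma_k-1\|_E<1/c$, and let $n$ be large.*

1. *On $E\widehat\otimes(R/R_n)$, the operator $\gamma_k-1$ has an inverse of norm at most $c$.*
2. *Let $u\in E\widehat\otimes R$ satisfy $|u-1|\le\varepsilon:=|p|/c^2$. There is a unit $w\in E\widehat\otimes R$ such that $v=w^{-1}u\,\gamma_k(w)$ lies in $E\widehat\otimes R_n$ and $|v-1|\le|p|$.*

*Proof.* For (1), write
$$\gamma_k\otimes\gamma_k-1=1\otimes(\gamma_k-1)+(\gamma_k-1)\otimes\gamma_k$$
and use (T2) and a geometric series. Consequently every $a\in E\widehat\otimes R$ can be written as $a=y+(\gamma_k-1)z$, with $y\in E\widehat\otimes R_n$ and $|y|,|z|\le c|a|$.

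For (2), we construct $u_j=1+y_j+a_j$ with
$$y_j\in E\widehat\otimes R_n,\qquad |y_j|\le c\varepsilon,\qquad |a_j|\le|p|^j\varepsilon,$$
starting from $u_0=u$ and $y_0=0$. Decompose $a_j=y+(\gamma_k-1)z_j$ as above, and set
$$u_{j+1}=(1-z_j)^{-1}u_j\,(1-\gamma_kz_j)=1+(y_j+y)+a_{j+1}.$$
The remainder satisfies
$$|a_{j+1}|\le|z_j|\max(|z_j|,|y_j|,|a_j|)\le c^2\varepsilon|a_j|=|p||a_j|.$$
The convergent product $w=(1-z_0)(1-z_1)\cdots$ has the required properties. ∎

**Lemma 4.3.** *We have $R^{\mathrm{la}}=R_\infty$.*

*Proof.* By (T1) and Lemma 4.1, $R_\infty$ is locally analytic. Fix $h$. By Lemma 4.2(1), some $\gamma_k-1$ is invertible on $C_h\otimes(R/R_n)$ for all large $n$. So is its factor $\gamma-1$. Passing to colimits in (4.2) gives $(R/R_\infty)^{\mathrm{la}}=0$. ∎

**Theorem 4.4.** *For a Tate–Sen algebra $R$, the map*
$$f\colon\mathrm{GSpec}(R)/\Gamma^{\mathrm{cont}}\to\mathrm{GSpec}(R_\infty)/\Gamma^{\mathrm{la}}$$
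*is a universal decompletion.*

By Lemma 3.3, it suffices to prove $(*)$ for $S=\mathrm{GSpec}(A)$ mapping to $\mathrm{GSpec}(R_\infty)$. Put $B=A\otimes C^{\mathrm{la}}$, with $\Gamma$ acting on the second factor. The action on $\mathrm{GSpec}(R_\infty)$ gives an equivariant map $R_\infty\to B$. Put $\widetilde B=B\otimes_{R_\infty}R$. Then
$$S=\mathrm{GSpec}(B)/\Gamma^{\mathrm{la}},\qquad S'=\mathrm{GSpec}(\widetilde B)/\Gamma^{\mathrm{cont}}.$$
For $k\ge0$ define
$$\mathcal L_k=\mathrm{Mod}_B\,D(\mathbf B\Gamma_k^{\mathrm{la}}),\qquad \mathcal C_k=\mathrm{Mod}_{\widetilde B}\,D(\mathbf B\Gamma_k^{\mathrm{cont}}).$$
The functor $\widetilde B\otimes_B-\colon\mathcal L_k\to\mathcal C_k$ has right adjoint $(-)^{\mathrm{la}}$, and for $k=0$ it is $f_S^*$. The following proposition is the main step.

**Proposition 4.5.** *Let $P\in\mathcal C_j$ be connective, and suppose some $\widetilde B$-linear map $Q\otimes\widetilde B\to P$ is surjective on $\pi_0$. Then there are $k\ge j$, an object $F\in\mathcal L_k$ with underlying module $Q_B$, and a map $\widetilde B\otimes_BF\to P$ in $\mathcal C_k$ that is surjective on $\pi_0$.*

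*Proof.* **Step 1: lift the action.** Let $e\colon Q\to P$ be the given map. The equivariant algebra map $A\otimes C^{\mathrm{la}}\otimes R\to\widetilde B$ is surjective on $\pi_0$. Since $Q$ is projective, the composite of $e$ with the coaction $P\to P\otimes C(\Gamma_j,\mathbb Q_p)$ lifts to a map
$$Q\longrightarrow Q\otimes A\otimes C^{\mathrm{la}}\otimes R\otimes C(\Gamma_j,\mathbb Q_p).$$
Choose a map $\bigoplus_IQ\to A$ that is surjective on $\pi_0$, and lift again. As $Q$ is compact, this lift involves only finitely many summands and a single $C_h$. By (F3), we obtain an algebra map $A_0\to A$ and a lift
$$u\colon Q\longrightarrow Q\otimes\widetilde B_0\otimes C(\Gamma_j,\mathbb Q_p),\qquad \widetilde B_0:=A_0\otimes C_h\otimes R .$$

**Step 2: pass to a Banach algebra.** The ordinary ring
$$\mathcal E^\circ=\mathrm{End}_{A_0^\circ}(Q\otimes A_0^\circ)=\mathrm{Hom}(Q,Q\otimes A_0^\circ)$$
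is $p$-complete and $p$-torsion-free. So $\mathcal E=\mathcal E^\circ[1/p]$ is a Banach algebra for its $p$-adic norm. For every Banach space $V$, the natural map
$$\mathcal E\widehat\otimes V\longrightarrow\mathrm{Hom}(Q,Q\otimes A_0\otimes V)\tag{4.3}$$
is bijective. Indeed, replace $A_0$ and $V$ by $A_0^\circ$ and the unit ball of $V$. Both sides are then $p$-complete by (F2), and they agree modulo $p$ because $Q$ is compact and projective. If $V$ is a commutative Banach algebra, (4.3) is a ring isomorphism onto $\mathrm{End}_{A_0\otimes V}(Q\otimes A_0\otimes V)$.

Put $E=\mathcal E\widehat\otimes C_h$, with $\Gamma$ acting through $C_h$. By (4.3), $u$ is a norm-continuous function
$$u\colon\Gamma_j\to E\widehat\otimes R=\mathrm{End}_{\widetilde B_0}(Q\otimes\widetilde B_0).$$
Let $\tilde e\colon Q\otimes\widetilde B_0\to\pi_0P$ be the linear extension of $e$. By construction,
$$g\circ\tilde e=\tilde e\circ u(g)\circ g\qquad(g\in\Gamma_j),\tag{4.4}$$
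where the last $g$ acts through $\widetilde B_0$. In particular $\tilde e\,u(1)=\tilde e$. Replacing $u(g)$ by $u(g)-u(1)+1$ therefore preserves (4.4), and we may assume $u(1)=1$. We do not need $u$ to be a cocycle.

**Step 3: decomplete one element.** We have $u(\gamma_k)\to1$ in norm and $\|\gamma_k-1\|_E\to0$. For large $k$, Lemma 4.2 gives $n$ and a unit $w\in E\widehat\otimes R$ with
$$v=w^{-1}u(\gamma_k)\,\gamma_k(w)\in E\widehat\otimes R_n,\qquad|v-1|\le|p|.$$
Put $B_0=A_0\otimes C_h\otimes R_n$. Equip $N=Q\otimes B_0$ with the semilinear automorphism $\theta=v\circ\gamma_k$. On the natural $p$-complete lattice of $N$, we have $\theta\equiv\gamma_k\pmod p$. By (T1), some $p$-power of $\theta$ is $1$ modulo $p$. Lemma 4.1 and (4.1) then show that $N$ is a $B_0$-module in $D(\mathbf B\Gamma_k^{\mathrm{la}})$.

The map $B_0\to B$ is equivariant, so $F=B\otimes_{B_0}N$ belongs to $\mathcal L_k$. Its underlying module is $Q_B$.

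**Step 4: construct the map.** By (4.4),
$$\gamma_k\circ\tilde ew=\tilde e\,u(\gamma_k)\,\gamma_k(w)\circ\gamma_k=\tilde ew\circ\theta .$$
So $\tilde ew|_N$ is a $\gamma_k$-invariant element of
$$\mathrm{Hom}(Q,\pi_0P)=\pi_0\mathrm{Hom}_{B_0}(N,P).$$
By (4.1), the complex of equivariant maps $N\to P$ is the fibre of $\gamma_k-1$ on $\mathrm{Hom}_{B_0}(N,P)$. Its long exact sequence lifts $\tilde ew|_N$ to an equivariant map $N\to P$. The linear extension $\widetilde B\otimes_BF\to P$ is surjective on $\pi_0$, because $w$ is invertible. ∎

*Proof of Theorem 4.4.* For $F\in\mathcal L_k$, linearity of $(-)^{\mathrm{la}}$ and Lemma 4.3 give
$$(\widetilde B\otimes_BF)^{\mathrm{la}}=(R\otimes_{R_\infty}F)^{\mathrm{la}}=F.\tag{4.5}$$
Thus $f_S^*$ is fully faithful. In particular, $A=\mathcal O(S')$ is the fibre of $\gamma-1$ on $\widetilde B$, as an $A$-module. So $A\to\widetilde B$ is descendable, and $f_S$ is an epimorphism.

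For $P\in\mathcal C_j$, let $\delta(P)$ be the underlying complex of the cofibre of $\widetilde B\otimes_BP^{\mathrm{la}}\to P$. The functor $\delta$ is exact and is unchanged when the group is shrunk. By (4.5), it kills every $\widetilde B\otimes_BF$. By (4.2), it takes $m$-connective objects to $m$-connective objects.

Now let $P\in\mathcal C_0$ be pseudocompact over $\widetilde B$. After a shift, we may assume it is connective. The cofibre $P_1$ of the map in Proposition 4.5 is $1$-connective and pseudocompact, and $\delta(P)=\delta(P_1)$. Repeating this, and shrinking the group each time, gives $m$-connective objects $P_m$ with $\delta(P)=\delta(P_m)$. Hence $\delta(P)=0$, so $P$ lies in the image of $f_S^*$. ∎

## 5. Two Tate–Sen algebras

### 5.1. The cyclotomic direction

Put $\rho_1=|p|^{1/p}$, $\rho_2=|p|^{1/p^3}$, $q_n=q^{1/p^n}$ and $t_n=q_n-1$. Let $R_n$ be the affinoid algebra of the annulus
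$$\rho_1^{1/p^n}\le|t_n|\le\rho_2^{1/p^n}.$$
Its supremum norm is the maximum of two Gauss norms $|\cdot|_\rho$, for $\rho\in\{\rho_1,\rho_2\}$, with $|t_n|_\rho=\rho^{1/p^n}$. Let $R$ be the completion of $\varinjlim R_n$. Let $\Gamma=1+p^2\mathbb Z_p$ act by $q\mapsto q^a$.

**Lemma 5.1.** *$R$ is a Tate–Sen algebra.*

*Proof.* Let $m\ge n$. We have $t_n\equiv t_m^{p^{m-n}}\pmod p$ and $|p|<\rho_1$. So the elements $t_n^it_m^j$, for $i\in\mathbb Z$ and $0\le j<p^{m-n}$, are a uniformly small perturbation of the orthogonal basis of powers of $t_m$. Hence the $t_m^j$ form an orthogonal basis of $R_m$ over $R_n$ for each Gauss norm, and their norms lie between $\rho_1$ and $1$. The $q_m^j$ differ from them by an invertible integer matrix. Therefore, for $a_j\in R_n$,
$$\rho_1\max_j|a_j|\le\Big|\sum_{0\le j<p^{m-n}}a_jq_m^j\Big|\le\max_j|a_j|.\tag{5.1}$$
This gives a decomposition
$$R=R_n\oplus\widehat{\bigoplus_{m\ge n}}\ \bigoplus_{i=1}^{p-1}R_m\,q_{m+1}^i,$$
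with all projections bounded independently of $n$, $m$ and $i$. Each summand is $\Gamma$-stable.

Write $\gamma_k=1+p^\ell b$, with $\ell=k+2$ and $b\in\mathbb Z_p^\times$. We have $\gamma_kt_m-t_m=q_m(q_m^{p^\ell b}-1)$. Expanding in powers of $t_m$ gives, for $a\in R_m$,
$$|(\gamma_k-1)a|_\rho\le\frac{|q_m^{p^\ell b}-1|_\rho}{|t_m|_\rho}\,|a|_\rho.\tag{5.2}$$
For fixed $m$, the factor tends to $0$ as $k\to\infty$. This proves (T1).

For $m\ge\ell$, the factor in (5.2) equals $\rho^{(p^\ell-1)/p^m}$. On the summand $R_mq_{m+1}^i\cong R_m$, the operator $\gamma_k-1$ becomes
$$(\eta-1)+\eta(\gamma_k-1),\qquad\eta=q_{m+1-\ell}^{ib}.$$
Here $\eta-1$ is a unit of $R_m$, with $|\eta-1|_\rho=\rho^{p^{\ell-1}/p^m}\ge\rho_1$. Since $p^\ell-1>p^{\ell-1}$, the first term strictly dominates the second for both Gauss norms. So the operator has an inverse of norm at most $\rho_1^{-1}$. This proves (T2) for $n\ge k+2$. ∎

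### 5.2. The toric direction

Let $\Lambda$ be the algebra $R$ of Lemma 5.1, and fix $N\ge1$. Let $R'$ be the completion of $\Lambda[T^{\pm1/p^\infty}]$ for the norm
$$\Big|\sum_ra_rT^r\Big|=\max_r|a_r|\max(p^{Nr},p^{-Nr}).$$
Let $R_n'$ consist of the series with exponents in $p^{-n}\mathbb Z$. Let $\gamma$ act $\Lambda$-linearly by $T^r\mapsto q^rT^r$.

**Lemma 5.2.** *$R'$ is a Tate–Sen algebra.*

*Proof.* The operator $\gamma_k-1$ multiplies $T^r$ by $q^{p^kr}-1$. For $r\in p^{-n}\mathbb Z$, this tends to $0$ uniformly as $k\to\infty$, which gives (T1). If $n\ge k$ and $r\notin p^{-n}\mathbb Z$, it is $t_m$ times a unit of $\mathbb Z_p[[t_m]]$, for some $m\ge1$. Its inverse in $\Lambda$ then has norm at most $\rho_1^{-1}$, which gives (T2). ∎

## 6. Proof of Theorem A

**The two basic maps.** Let $V\subset\mathcal X$ be the open subspace $\rho_1<|q-1|<\rho_2$. Its Frobenius translates cover $\mathcal X$. Indeed, at each point $|q_n-1|\to1$, and $|q_n-1|=|q_{n+1}-1|^p$ whenever $|q_{n+1}-1|>|p|^{1/(p-1)}$.

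In the notation of Lemma 5.1, $V$ is open in $\mathrm{GSpec}(R_\infty)$. Its preimage in $\mathrm{GSpec}(R)$ is $V^u$, by (5.1) applied to closed subannuli. By (F6), the base change of $\alpha_{\mathbb Q_p}$ along the epimorphism $V/\Gamma^{\mathrm{la}}\to\mathrm{Div}^1$ is
$$V^u/\Gamma^{\mathrm{cont}}\to V/\Gamma^{\mathrm{la}}.$$
This is also a base change of the map in Theorem 4.4. By Lemma 3.3, $\alpha_{\mathbb Q_p}$ is a universal decompletion.

Similarly, the stacks $(\{p^{-N}<|T|<p^N\}\times V^u)/\mathbb Z_p^{\mathrm{la}}$ cover the target of $\alpha_{\mathbb G_m/\mathbb Q_p}$. Over each of them, $\alpha_{\mathbb G_m/\mathbb Q_p}$ is a base change of the map in Theorem 4.4 for the algebra $R'$. So it too is a universal decompletion.

**Parts (1) and (2).** For morphisms $W\to Y\to Z$, the map $\alpha_{W/Z}$ is the composite of $\alpha_{W/Y}$ with a base change of $\alpha_{Y/Z}$. Thus the class of morphisms $Y\to Z$ for which $\alpha_{Y/Z}$ is a universal decompletion is stable under composition.

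By (F5) and Lemma 3.3, this class is also stable under base change and is local on $Y$. It contains open immersions and finite étale maps. We have just shown that it contains $\mathbb G_m\to\mathrm{GSpec}(\mathbb Q_p)$. Since $\mathbb A^d$ is covered by translates of $\mathbb G_m^d$, it contains all rigid smooth morphisms. This proves (2).

Finally, $\alpha_X$ is the composite of $\alpha_{X/\mathbb Q_p}$ with a base change of $\alpha_{\mathbb Q_p}$. This proves (1).

**Part (3).** Open substacks of $S'$ come from $S$, because $S'^\diamond=S^\diamond$. The essential image of $\alpha_S^*$ is closed under colimits and shifts, and membership in it is local on $S$. So the condition is sufficient, by (1).

For necessity, it suffices to cover $S$ by open substacks $\mathcal U$ such that locally compact objects generate $D(\mathcal U)$.

First consider $\mathbf BG_d^{\mathrm{la}}$. By the descendability in (F4), its derived category is generated by the objects $C^{\mathrm{la}}(G_d)\otimes N$, where $N$ has trivial action. Hence it is generated by $C^{\mathrm{la}}(G_d)\otimes Q$.

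View $G_d$ as a group of affine matrices. For $h\ge1$, let $H_h$ be the solid algebra of bounded functions on the rigid group $G_d\cdot\{|g-1|<|p|^h\}$. It is a finite product of rings $\mathbb Z_p[[x_0,\dots,x_d]][1/p]$, so it is compact in $D(\mathbb Q_p)$. The group law has integral coefficients, so $H_h$ is a Hopf subalgebra of $C^{\mathrm{la}}(G_d)$. Moreover $C^{\mathrm{la}}(G_d)=\varinjlim H_h$. Thus the locally compact objects $H_h\otimes Q$ generate $D(\mathbf BG_d^{\mathrm{la}})$.

Next take open polyannuli in $\widetilde{\mathbb G}_m^d\times V$ that are bounded in the $T$-directions and disjoint from their nontrivial Frobenius translates. By (F6), their quotients by $G_d^{\mathrm{la}}$ form an open cover of $(\mathbb G_m^d)^{\mathrm{Div}^1}$. Each quotient is open in a stack $\mathrm{GSpec}(A)/G_d^{\mathrm{la}}$, obtained from the corresponding closed polyannulus.

Using étale charts of $X$, we obtain an open cover of $S$ by stacks $\mathcal U$ with maps $g\colon\mathcal U\to\mathbf BG_d^{\mathrm{la}}$. Each $g$ is a composite of open immersions and of maps that are maps of affinoids locally on the target. The latter include finite étale maps and $X^{\mathrm{HT}}\to X^{\mathrm{Div}^1}$. All these maps have conservative pushforward. By adjunction, the objects $g^*(H_h\otimes Q)$ generate $D(\mathcal U)$. ∎

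## 7. Proof of Theorem B

Call $g\colon T'\to T$ *saturated* if it is right orthogonal to all acyclic maps. This means that for every acyclic $Z'\to Z$ and every $Z\to T$, the map
$$\mathrm{Map}_T(Z,T')\to\mathrm{Map}_T(Z',T')\tag{7.1}$$
is an equivalence. Call a stack $T$ saturated if $T\to*$ is.

**Lemma 7.1.**

1. *Saturated maps are stable under composition and base change, and maps between saturated stacks are saturated. Saturation can be checked after base change along an epimorphism.*
2. *$\dagger$-formally étale maps are saturated. A stack with an open cover by saturated stacks is saturated.*
3. *Berkovich spaces are saturated.*
4. *Let $H$ be a $p$-adic Lie group with a finite chain of closed normal subgroups whose successive quotients are $\mathbb Z_p$ or discrete. If $H^{\mathrm{la}}$ acts on a Berkovich space $W$, then $W/H^{\mathrm{la}}$ is saturated.*

*Proof.* (1) The first sentence holds for any right orthogonal class. For the second, note that acyclic maps are stable under base change, and that both sides of (7.1) take colimits of stacks over $Z$ to limits. Apply this to the Čech nerve of the pullback to $Z$ of the given epimorphism.

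(2) We have $\mathrm{Map}(Z,T^{\mathrm{dR}})=\mathrm{Map}(Z^\diamond,T^\diamond)$, so de Rham stacks are saturated. A $\dagger$-formally étale map is by definition a base change of a map of de Rham stacks, so it is saturated.

Now let $\{T_i\}$ be an open cover of $T$ by saturated stacks. Over the open cover $\{T_i^{\mathrm{dR}}\}$, the map $T\to T^{\mathrm{dR}}$ restricts to the saturated maps $T_i\to T_i^{\mathrm{dR}}$. By (1), it is saturated, and hence so is $T$.

(3) Maps $Z\to\mathrm{GSpec}(A)$ are solid algebra maps $A\to\mathcal O(Z)$. Acyclic maps induce isomorphisms on $\mathcal O(-)$, so affinoids are saturated. Now apply (2).

(4) By (1) and (3), $W/H^{\mathrm{la}}\to\mathbf BH^{\mathrm{la}}$ is saturated. For a closed normal subgroup $N$, the map $\mathbf BH^{\mathrm{la}}\to\mathbf B(H/N)^{\mathrm{la}}$ has fibre $\mathbf BN^{\mathrm{la}}$. So we may assume that $H$ is discrete or equal to $\mathbb Z_p$.

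If $H$ is discrete, then $\mathbf BH$ is a de Rham stack. For $\mathbb Z_p$, we have
$$\mathbf B\mathbb Z_p^{\mathrm{la}}=\mathbf B\mathbb G_a\times_{\mathbf B\mathbb G_a^{\mathrm{dR}}}\mathbf B\underline{\mathbb Z_p}^{\,\mathrm{dR}},$$
by [ALRS, Definition 2.3.3] and the surjectivity of $\mathbb G_a\to\mathbb G_a^{\mathrm{dR}}$. Finally, $\mathbf B\mathbb G_a$ is saturated, because $\mathrm{Map}(Z,\mathbf B\mathbb G_a)$ is the space underlying $\mathcal O(Z)[1]$. ∎

*Proof of Theorem B.* Write $\mathcal F=\mathrm{FF}_X|_U$ and $\mathcal T=X^{\mathrm{Div}^1}|_U$, and let $\alpha\colon\mathcal F\to\mathcal T$ be the restriction of $\alpha_X$. It is acyclic by Theorem A and (F5).

By (F6) and Lemma 7.1(4), $(\mathbb G_m^d)^{\mathrm{Div}^1}$ is saturated. By étale charts, (F5) and Lemma 7.1(2), $\mathcal T$ is saturated. This proves (1).

For (2), put $Z=Y^{\mathrm{la}}/G^{\mathrm{la}}$, and let $f\colon\mathcal F\to Z$ be the natural map. We use two results of [ALRS].

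* $Y^{\mathrm{la}}$ is a Berkovich space with the same perfectoidization as $Y$. The map $f$ is $0$-proper, and $f_*\mathcal O=\mathcal O$ [ALRS, Theorem 5.1.1(1),(2), Remarks 5.1.2 and 5.4.3]. By base change and the projection formula, $f$ is acyclic.
* Pullback along $\alpha$ is an equivalence $\mathrm{Map}(\mathcal T,\mathbf BG^{\mathrm{la}})\simeq\mathrm{Map}(\mathcal F,\mathbf BG^{\mathrm{la}})$ [ALRS, Theorem 6.4.1(2)].

Part (1) gives $v\colon Z\to\mathcal T$ with $vf\simeq\alpha$. The second result extends the composite $\mathcal F\to Z\to\mathbf BG^{\mathrm{la}}$ to $\mathcal T$. The map $Z\to\mathbf BG^{\mathrm{la}}$ has Berkovich fibre, so it is saturated. Since $\alpha$ is acyclic, we obtain $u\colon\mathcal T\to Z$ with $u\alpha\simeq f$. Then $vu\alpha\simeq\alpha$, and saturation of $\mathcal T$ gives $vu\simeq\mathrm{id}$.

For the other composite, we use the diagonal of $Z$. Its base change along the epimorphism $Y^{\mathrm{la}}\times Y^{\mathrm{la}}\to Z\times Z$ is
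$$Y^{\mathrm{la}}\times G^{\mathrm{la}}\to Y^{\mathrm{la}}\times Y^{\mathrm{la}},$$
a map of Berkovich spaces. So the diagonal is saturated. The homotopy $uvf\simeq f$ lifts $(uv,\mathrm{id})\circ f$ through the diagonal. Since $f$ is acyclic, $(uv,\mathrm{id})$ lifts through the diagonal as well. Thus $uv\simeq\mathrm{id}$. ∎

## 8. Proof of Theorem C

If $X$ is smooth, then $\alpha_X^*$ is fully faithful. Suppose instead that $x\in X$ is a non-smooth classical point. We construct a nonzero sheaf killed by $\alpha_X^*$.

Let $s=\mathrm{GSpec}(\mathbb C_p)\to X$ lie over $x$. Since $s=s^{\mathrm{HT}}$ [ALRS, Proposition 4.2.4], we have maps $s\to X^{\mathrm{HT}}\to X\times\mathbb Q_p^{\mathrm{HT}}$. Put
$$S=X^{\mathrm{HT}}\times_{X\times\mathbb Q_p^{\mathrm{HT}}}s .$$

**A function on $S$.** By [ALRS, Proposition 4.4.3(2), Remark A.3.2], $S\to s$ is a principal homogeneous space under the overconvergent shifted tangent complex. It has a section. After trivializing the Tate twist, we get for nilperfectoid $\mathbb C_p$-algebras $A$
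$$S(A)=\mathrm{Map}_{\mathbb C_p}(L,\mathrm{Nil}^\dagger(A)[1]),\qquad L=\mathbb L_{X/\mathbb Q_p}|_s .$$

Embed a neighbourhood of $x$ in a smooth space of minimal dimension. Its ideal satisfies $0\ne I_x\subset\mathfrak m_x^2$. The transitivity triangle gives $\pi_1L=I_x\otimes\mathbb C_p$, with the underived tensor product. This is nonzero by Nakayama's lemma.

Both $\pi_0L$ and $\pi_1L$ are finite-dimensional, so $\mathbb C_p[1]$ is a direct summand of $L$. Hence $\mathbb G^\dagger_{a,\mathbb C_p}$ is a retract of $S$. Let $\xi$ be the function on $S$ given by the retraction. The coordinate of $\mathbb G_a^\dagger$ is not nilpotent, so $\mathcal O_S[1/\xi]\ne0$.

**The sheaf.** The map $i\colon S\to X^{\mathrm{Div}^1}$ is a composite of base changes of
$$s\to X\times s,\qquad s\to\mathbb Q_p^{\mathrm{HT}},\qquad\mathbf B\mathbb G_m\to\mathbb A^1/\mathbb G_m.$$
Locally on its target, each of these is a map of affinoids. So $i_*$ is conservative and commutes with base change. Put $M=i_*\mathcal O_S[1/\xi]$. Then $M\ne0$.

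**Its pullback vanishes.** By resolution of singularities [Te], there is a proper surjection $Y\to X$ with $Y$ smooth. Then $\mathrm{FF}_Y\to\mathrm{FF}_X$ is an epimorphism. It therefore suffices to show that $M$ vanishes on $Y^{\mathrm{Div}^1}$. By base change, we must show that $\mathcal O[1/\xi]=0$ on
$$S_Y=Y^{\mathrm{HT}}\times_{X\times\mathbb Q_p^{\mathrm{HT}}}s .$$

We may assume that $Y$ has a toric chart. Let $Y_n\to Y_{\mathbb C_p}$ be the finite étale cover that extracts $p^n$-th roots of the coordinates. The stack $Y^{\mathrm{HT}}\times_{\mathbb Q_p^{\mathrm{HT}}}s$ is covered, over $Y_{\mathbb C_p}$, by the uncompleted limit $\varprojlim Y_n$ [ALRS, proof of Theorem 6.2.2].

So $S_Y$ is covered by spectra of rings $A=\varinjlim A_n$, where $\pi_0A_n$ is a classical affinoid algebra of the fibre of $Y_n$ over $s$. The transition maps are surjective on Berkovich spectra. The element $\xi\in\pi_0A$ comes from some $\pi_0A_n$. It has spectral seminorm zero there, because $\xi$ is a map to $\mathbb G_a^\dagger$. In a classical affinoid algebra, such an element is nilpotent. Hence $A[1/\xi]=0$, and so $\alpha_X^*M=0$. ∎

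## 9. Proof of Theorem D

**The example.** Let
$$V=\Big\{\sum_{m\ge0}a_mT^m\in\mathbb Q_p[[T]]:\ \frac{|a_m|}{m+1}\to0\Big\},\qquad\Big\|\sum a_mT^m\Big\|=\max_m\frac{|a_m|}{m+1}.$$
Multiplication by $T$ has norm at most $1$, and $T^nv\to0$ for every $v\in V$. So $\gamma=1+T$ defines a continuous action of $\Gamma=\gamma^{\mathbb Z_p}$ on $V$.

Let $R=\mathbb Q_p\oplus V$, with $V^2=0$. This is a separable Banach algebra with uniform completion $\mathbb Q_p$, so it is a Gelfand ring whose spectrum is a point. Let $M=Re$, with the continuous semilinear action
$$\gamma^xe=\Big(1,\ \frac{(1+T)^x-1}{T}\Big)\,e .$$
There is an equivariant exact sequence $0\to V\to M\to\mathbb Q_p\to0$, and $(\gamma-1)e$ is the constant series $1\in V$.

**Computation of $V^{\mathrm{la}}$.** By Amice's theorem, $C^{\mathrm{la}}=\varinjlim_{r\to1^-}C(r)$, where
$$C(r)=\Big\{\sum_nc_n\binom xn:\ |c_n|r^{-n}\to0\Big\}.$$
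Let $\tau$ be the translation $x\mapsto x+1$. Up to an automorphism, the differential in (4.2) is $d=\gamma\otimes1-1\otimes\tau$.

Identify $V\widehat\otimes C(r)$ with the space of sequences $w=(w_n)$ in $V$ such that $\|w_n\|r^{-n}\to0$. Write $w_n=\sum_mw_{n,m}T^m$. Then
$$d(w)_n=Tw_n-w_{n+1}.$$
Let $[\,\cdot\,]_+$ discard negative powers of $T$. Define $\lambda\colon V\widehat\otimes C(r)\to C(r)$, a map $\sigma$ in the opposite direction, and an endomorphism $H$ of $V\widehat\otimes C(r)$ by
$$\lambda(w)_n=\sum_{k\ge0}w_{n+k,k},\qquad\sigma(c)_n=c_n\cdot1,\qquad H(w)_n=\sum_{k\ge0}[T^{-k-1}w_{n+k}]_+ .$$
These maps are well defined and bounded, because
$$|w_{n,k}|\le(k+1)\|w_n\|,\qquad\|[T^{-k-1}v]_+\|\le(k+2)\|v\|,\qquad(k+2)r^k\to0 .$$
Clearly $\lambda\sigma=1$, and a telescoping sum gives $Hd=1$. For $v=\sum a_mT^m$ we have $T[T^{-k-1}v]_+=[T^{-k}v]_+-a_k$, which gives $dH=1-\sigma\lambda$.

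Thus $d$ is split injective, and $\lambda$ identifies its cokernel with $C(r)$, compatibly with $r$. Therefore
$$V^{\mathrm{la}}\simeq C^{\mathrm{la}}[-1].$$

**Computation of $M^{\mathrm{la}}$.** Consider the fibre sequence $V^{\mathrm{la}}\to M^{\mathrm{la}}\to\mathbb Q_p$. Its boundary map sends $1$ to $\lambda(d(e\otimes1))$, which is the constant function $1$. Hence
$$M^{\mathrm{la}}\simeq(C^{\mathrm{la}}/\mathbb Q_p)[-1],\qquad\mathrm{cofib}(\mathbb Q_p\to R^{\mathrm{la}})\simeq C^{\mathrm{la}}[-1].$$

**Conclusion.** Suppose $R\otimes_{R^{\mathrm{la}}}M^{\mathrm{la}}\to M$ were an isomorphism. Base change along $R\to\mathbb Q_p$ would give
$$\mathbb Q_p\otimes_{R^{\mathrm{la}}}M^{\mathrm{la}}\simeq\mathbb Q_p .$$
The skeletal filtration of the bar construction is an exhaustive increasing filtration of the left side. Its graded pieces are
$$(C^{\mathrm{la}}[-1])^{\otimes n}\otimes M^{\mathrm{la}}[n]\simeq\big((C^{\mathrm{la}})^{\otimes n}\otimes(C^{\mathrm{la}}/\mathbb Q_p)\big)[-1],\qquad n\ge0 .$$
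Since $C^{\mathrm{la}}$ is flat, each piece is concentrated in cohomological degree $1$. So the left side is concentrated in degree $1$, while the right side is nonzero in degree $0$. This is a contradiction. ∎

## References

* **[ABLRS]** J. Anschütz, G. Bosco, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Analytic de Rham stacks of Fargues–Fontaine curves*, arXiv:2510.15196.
* **[ALRS]** J. Anschütz, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Rational analytic prismatization*, arXiv:2610.27918.
* **[An]** G. Andreychev, *Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces*, arXiv:2105.12591.
* **[BC]** L. Berger, P. Colmez, *Familles de représentations de de Rham et monodromie $p$-adique*, Astérisque 319 (2008), 303–337.
* **[Bh]** B. Bhatt, *Non-abelian $p$-adic Hodge theory and stacks*, arXiv:2611.13877.
* **[CC]** F. Cherbonnier, P. Colmez, *Représentations $p$-adiques surconvergentes*, Invent. Math. 133 (1998), 581–611.
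* **[CS]** D. Clausen, P. Scholze, *Condensed mathematics and complex geometry*, lecture notes, 2022.
* **[KL]** K. Kedlaya, R. Liu, *Relative $p$-adic Hodge theory, II: Imperfect period rings*, arXiv:1602.06899.
* **[Ma]** L. Mann, *A $p$-adic 6-functor formalism in rigid-analytic geometry*, arXiv:2206.02022.
* **[Mi]** Y. Mikami, *$(\varphi,\Gamma)$-modules over relatively discrete algebras*, arXiv:2409.14145.
* **[Po]** G. Porat, *Locally analytic vector bundles on the Fargues–Fontaine curve*, Algebra Number Theory 18 (2024), 899–946.
* **[QY]** T. Qiu, J. Yu, *On the surjectivity of the geometric Sen map of perfectoid torsors*, arXiv:2609.08287.
* **[RC]** J. E. Rodríguez Camargo, *Geometric Sen theory over rigid analytic spaces*, J. Eur. Math. Soc. 28 (2026), 3385–3451.
* **[RR]** J. Rodrigues Jacinto, J. E. Rodríguez Camargo, *Solid locally analytic representations of $p$-adic Lie groups*, Represent. Theory 26 (2022), 962–1024.
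* **[Se]** S. Sen, *Continuous cohomology and $p$-adic Galois representations*, Invent. Math. 62 (1980), 89–116.
* **[Te]** M. Temkin, *Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case*, Duke Math. J. 161 (2012), 2207–2254.
* **[To]** B. Toën, *Champs affines*, Selecta Math. 12 (2006), 39–135.
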